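\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\p{\partial}
\newcommand\CC{{\mathbb C}}
\newcommand\bX{{\bf X}}
\newcommand\eps{\epsilon}
\newcommand\Mgn{\overline{\mathcal M}_{g,n}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\title{Differential equations for higher Weil--Petersson volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a generating function of intersection numbers of $\psi$, $\kappa$, and $\Theta$ classes, restricted to the first two or more KdV times, satisfies an algebraic differential equation that does not follow from the KdV hierarchy. An ordinary differential equation exists if and only if the function $y(z)$ defining the spectral curve is rational. An equation that may also contain derivatives in the genus parameter exists if and only if $\int yz\,dz$ solves a first order linear equation with rational coefficients. We also prove that the two-variable generating functions of the Weil--Petersson and super Weil--Petersson volumes satisfy no algebraic partial differential or differential-difference equation at all. The same method classifies the dispersionless limits of differentially algebraic formal solutions of the KdV equation.
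\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\Mgn$ of stable curves, $2g-2+n>0$, carries the cotangent line classes $\psi_i$, the Miller--Morita--Mumford classes $\kappa_j$, and Norbury's class $\Theta_{g,n}$ \cite{Norb}. Fix $\alpha\in\{0,1\}$ and an arbitrary sequence of complex numbers ${\bf s}=(s_1,s_2,\dots)$. The {\em higher Weil--Petersson volumes} are collected in the series
\be
F_\alpha=\sum_{g,n}\frac{\hbar^{2g-2}}{n!}\int_{\Mgn}\Theta_{g,n}^{1-\alpha}\,
e^{\sum_{j>0}s_j\kappa_j}\prod_{i=1}^n\sum_{k\geq0}T_k\psi_i^k .
\ee
Put $x=T_0$ and $u_\alpha=\hbar^2\p_x^2F_\alpha$. Define the numbers $p_k$ and the shifted times by
\be
\exp\Big(-\sum_{j>0}s_jz^j\Big)=\sum_{k\geq0}p_kz^k,\qquad p_{-1}=0,\qquad \widetilde T_k=T_k-p_{k-\alpha}.
\ee
The Gelfand--Dickey polynomials $R_k[u]$ are determined by $R_0=1$, $R_{k+1}[0]=0$, and
\be\label{Len}
(2k+1)\p_xR_{k+1}={\mathcal L}R_k,\qquad {\mathcal L}=\frac{\hbar^2}{4}\p_x^3+2u\p_x+u_x .
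\ee

\begin{theorem}[\cite{Wit,Kon,MZ,NorbS,CGG}]\label{TK}
For $k>\alpha$ the series $u=u_\alpha$ depends on $T_k$ and $p_{k-\alpha}$ only through $\widetilde T_k$. It solves the KdV hierarchy
\be\label{KdV}
\frac{\p u}{\p T_k}=\p_xR_{k+1}[u]
\ee
and the scaling and dilaton equations
\be\label{Vir}
\sum_{k\geq 0}(2k+1)\widetilde T_k\frac{\p u}{\p T_k}+2u=0,\qquad
\sum_{k\geq 0}\widetilde T_k\frac{\p u}{\p T_k}+\hbar\frac{\p u}{\p\hbar}=0 .
\ee
Moreover, $u_1$ satisfies the string equation $\sum_k\widetilde T_kR_k[u_1]=0$, and $u_0=\frac{\hbar^2}{8(1-x)^2}+O(\hbar^4)$.
\end{theorem}

Alexandrov \cite{A} constructed a cubic cut-and-join operator that generates $e^{F_\alpha}$ for every ${\bf s}$. This operator, like the Virasoro constraints, involves infinitely many times, and the string equation is in general of infinite order. For special ${\bf s}$ there are also equations of finite order in finitely many variables, such as the Painlev\'e equations. Our aim is to find all such ${\bf s}$.

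We say that a series $u\in\CC[\![x,T_1,\dots,T_N,\hbar]\!]$ {\em satisfies an equation} if some nonzero polynomial $P$ in the variables $w_{c,j,l}$, with coefficients in $\CC[x,T_1,\dots,T_N][\![\hbar]\!]$, vanishes at
\be\label{jets}
w_{c,j,l}=e^{c\hbar\p_x}(\hbar\p_x)^j(\hbar^2\p_\hbar)^l\,u,\qquad c\in\CC,\quad j,l\geq0 .
\ee
The equation is {\em ordinary} if it contains only variables with $l=0$. The shifts $x\mapsto x+c\hbar$ are included to cover equations of Toda type. Derivatives in $T_1,\dots,T_N$ can be eliminated by \eqref{KdV}. Hence, if a KdV solution satisfies no equation in this sense, then all its algebraic partial differential equations are consequences of KdV.

The answer is given in terms of the odd formal series
\be\label{Sy}
S(z)=\sum_{k\geq0}p_{k-\alpha}\frac{z^{2k+1}}{(2k+1)!!},\qquad y(z)=\frac{S'(z)}{z}.
\ee
The pair $(z^2/2,y)$ is the spectral curve of $F_\alpha$, and $(2\alpha+1)S=f_\alpha^{2\alpha+1}$, where $f_\alpha$ is the series from which the operator of \cite{A} is built. Our main result is the following classification.

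\begin{theorem}\label{MT}
Let $N\geq1$, and let $u$ be the restriction of $u_\alpha$ to $T_k=0$, $k>N$.
\begin{itemize}
\item[(a)] $u$ satisfies an ordinary equation if and only if $y(z)$ is a rational function.
\item[(b)] $u$ satisfies an equation if and only if $1$, $S$, and $S'$ are linearly dependent over $\CC(z)$.
\end{itemize}
When an equation exists, it can be chosen without shifts and with coefficients polynomial in $\hbar$. In case {\rm (b)} it can be chosen of order at most one in $\p_\hbar$.
\end{theorem}

No convergence of \eqref{Sy} is assumed. The two families of $\kappa$ classes of Kazarian and Norbury \cite{KN}, for which $\alpha=1$, illustrate the two cases. For $p_k=(-1)^k(2k+1)!!$ we have $y=z/(1+z^2)$. For $p_k=(-1)^kk!$ the function $y$ is transcendental, but $(2+z^2)y-S=2z$.

For the usual volumes, $s_j=2\pi^2\delta_{j,1}$, we prove a stronger statement, which corresponds to $N=0$. Let
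\be
V_{g,n}^\alpha=\int_{\Mgn}\Theta_{g,n}^{1-\alpha}e^{2\pi^2\kappa_1},\qquad
{\mathcal V}_\alpha(x,\hbar)=\sum_{g,n}V^\alpha_{g,n}\,\hbar^{2g}\frac{x^n}{n!}.
\ee

\begin{theorem}\label{TWP}
For $\alpha\in\{0,1\}$ the series ${\mathcal V}_\alpha$ satisfies no equation. The same holds for $\p_x^2{\mathcal V}_\alpha$ and for the partition function $\exp(\hbar^{-2}{\mathcal V}_\alpha)$.
\end{theorem}

In genus zero the situation is different. Kaufmann, Manin, and Zagier \cite{KMZ} showed that Zograf's recursion for $V^1_{0,n}$ is equivalent to the equation $vv_{xx}=2\pi^2xv_x^3$ for $v=\p_x^2{\mathcal V}_1|_{\hbar=0}$. By \cite{MZ}, the contribution of every fixed genus is also differentially algebraic. Theorem \ref{TWP} shows that these equations have no all-genus version. In particular, the volumes have no analog of the equations behind the recursions for triangulations \cite{GJ} and for simple Hurwitz numbers \cite{Pan}. In physical terms, the string equations of JT gravity and JT supergravity \cite{OS,JR} have no algebraic consequence of finite order.

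The necessary conditions in Theorem \ref{MT} hold for arbitrary small dispersion solutions of KdV.

\begin{theorem}\label{TKdV}
Let $u\in\CC[\![x,T_1,\hbar]\!]$ solve $u_{T_1}=uu_x+\frac{\hbar^2}{12}u_{xxx}$, with $u(0)=v_0$ and $u_x(0)\neq0$. Let $x=X(v)$ be the inverse of the profile $v=u|_{T_1=\hbar=0}$, and put $S=\sum_{m\geq1}X^{(m)}(v_0)z^{2m+1}/(2m+1)!!$. If $u$ satisfies an equation, then $1,S,S'$ are linearly dependent over $\CC(z)$. If $u$ satisfies an ordinary equation, then $X$ is a finite sum
\be\label{prof}
X(v)=\sum_{j\geq 0} c_jv^j+\sum_{r\neq v_0}\sum_{j\geq0}c_{r,j}(v-r)^{-j-1/2}.
\ee
In both cases every profile allowed by these conditions occurs.
\end{theorem}

For instance, the solutions with initial data $\sin x$ or $\tanh x$ satisfy no ordinary equation.

The ``if'' part of Theorem \ref{MT}(a) is known in other forms. Rational spectral curves are related to isomonodromic deformations \cite{MO}, and the corresponding reductions of KdV are stationary equations for its non-autonomous symmetries \cite{Ad,AK}. Our main contribution is the converse statements, for which we know of no earlier proof. Two questions are left open. We do not classify the case $N=0$ for arbitrary ${\bf s}$, and Theorem \ref{TKdV} describes only the leading order in $\hbar$.

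The proofs use the instanton action of the genus expansion. Its expression through a zero of $y$ is well known, see \cite{EGGLS,HMO,JR}, and the idea that an instanton solves the linearization of any equation is that of \'Ecalle's bridge equation. We need no resurgence and no large genus estimates. Instead we use the Painlev\'e I limit, which for the volumes appears in \cite{MZ}, and the transcendence of the Painlev\'e functions.

Section \ref{S1} treats the string equation and reduces the case $\alpha=0$ to it. In Section \ref{S2} we show that any equation forces a relation for the instanton action. Section \ref{S3} contains the proofs of Theorems \ref{MT}--\ref{TKdV}.

\section{String equation}\label{S1}

Give $(\hbar\p_x)^iu$ the weight $i+2$. Then $R_m$ is a polynomial in these variables of weight $2m$, and Galilean invariance gives $\p R_m/\p u=R_{m-1}$. Let $Q_m$ be obtained from $R_m$ by setting the undifferentiated $u$ to zero. We have $Q_0=1$, $Q_m=O(\hbar^{2m/3})$, and $R_j=\sum_mQ_mu^{j-m}/(j-m)!$.

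Let $\Bbbk\supset\CC$ be a field, and let $\bX\in\Bbbk[\![v-v_0,\hbar]\!]$ be a series for which $X=\bX|_{\hbar=0}$ is not constant. Put $x=X(v)$ and $\p_x=X'(v)^{-1}\p_v$. Consider the equation
\be\label{str}
x=\sum_{m\geq0}\bX^{(m)}(u)\,Q_m[u]
\ee
for a series $u=v+O(\hbar)$. At order $\hbar^n$, the $n$th coefficient of $u$ enters only through its product with $X'(v)$. Thus there is a unique solution $u^{\bX}$. Its coefficients are universal polynomials in $v$, $1/X'$, and the $\hbar$-coefficients of $\bX$ with their $v$-derivatives. We use the same polynomials when $\bX$ depends on parameters.

For $\bX=\sum c_jv^j/j!$ equation \eqref{str} reads $x=\sum c_jR_j[u]$. Put
\be
X_{\bf s}(v)=\sum_{k\geq0}p_{k-\alpha}\frac{v^k}{k!}.
\ee
For $\alpha=1$, Theorem \ref{TK} says that $u_1=u^{X}$ with $X=X_{\bf s}-\sum_{k\geq1}T_kv^k/k!$.

\begin{lemma}\label{flow}
Let $\bX$ depend on a parameter $\eps$, with $\p_\eps\bX=-\sum_j\gamma_jv^j/j!$, where the sum is finite or converges $\eps$-adically. Then, at fixed $x$,
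\be\label{fl}
\p_\eps u^{\bX}=\sum_j\gamma_j\,\p_xR_{j+1}[u^{\bX}].
\ee
\end{lemma}

\begin{proof}
By linearity it is enough to consider one term, and the term $j=0$ is a translation of $x$. Let $j\geq1$, and let $\bX=X$ be independent of $\hbar$. At each order in $\hbar$ the claim is then a universal polynomial identity in $v,1/X',X',X'',\dots$. By \eqref{KdV} it holds for $X=v-\sum_{k\geq1}T_kv^k/k!$. For this $X$ the series $v,X',X'',\dots$ are algebraically independent, so the identity holds for all $X$. The general case follows by substituting for $v$ the root $\tilde v=v+O(\hbar)$ of $\bX(\tilde v,\hbar)=x$.
\end{proof}

We will use two classical facts on Painlev\'e equations.

\begin{theorem*}[\cite{Nish,Mur,UW}]
Let $w$ belong to a differential field extension of $\CC(t)$. If $w_{tt}=6w^2+t$, or if $w_{tt}=2w^3+tw$ and $w\neq0$, then $w$ and $w_t$ are algebraically independent over $\CC(t)$.
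\end{theorem*}

See also \cite[Section 3]{NP}. An algebraic relation involves only finitely many constants, so $\CC$ can be replaced here by any field of characteristic zero.

The next lemma transfers equations from the $\Theta$ case to a solution of \eqref{str}. The relation between the two solutions goes back to the string equation of Dalley, Johnson, and Morris \cite{DJM}.

\begin{lemma}\label{hard}
Let $\alpha=0$. Assume that $N=1$, or that $N=0$, $T_1=0$, and $p_1\neq0$. Then every equation for the restriction of $u_0$ to $T_k=0$, $k>N$, also holds for $u^X$ with $X=X_{\bf s}-T_1v$.
\end{lemma}

\begin{proof}
Put $\xi=x-1=\widetilde T_0$, $b=p_1-T_1\neq0$, and $\Bbbk=\CC(b)$. By \eqref{Vir}, the coefficient of $\hbar^{2g}$ in $u_0$ is a linear combination of the monomials $\xi^{-2g-m}\widetilde T_{k_1}\cdots\widetilde T_{k_m}$ with $k_i\geq1$ and $\sum k_i=g-1$. Therefore
\[
u_\eps=\eps^{-2}u_0(\eps^2\xi,\eps^3\hbar)
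\]
is obtained from $u_0$ by replacing $p_j$ with $\eps^{2j-2}p_j$ for $j\geq2$. By \eqref{KdV} it evolves in $\eps$ by the flow \eqref{fl} with $\gamma_j=-(2j-2)p_j\eps^{2j-3}$, $j\geq 2$. Hence $u_\eps=\Phi[U]$, where $U=u_\eps|_{\eps=0}$ and $\Phi$ is a power series in $\eps$ whose coefficients are differential polynomials.

The series $U$ is homogeneous of degree $2$ for $\deg\xi=2$, $\deg\hbar=3$. The first equation in \eqref{Vir} becomes ${\mathcal L}(\xi-bU)=0$. Put $q=\sqrt{\xi-bU}$ and note that
\[
q^2{\mathcal L}q^2=\p_x\Big(q^3\big(Uq+\tfrac{\hbar^2}{2}q_{xx}\big)\Big).
\]
The expression under $\p_x$ is thus a constant of degree $6$, that is, a multiple of $\hbar^2$. It vanishes because $U=\hbar^2/(8\xi^2)+O(\hbar^4)$. We obtain
\be\label{P2}
b\hbar^2q_{xx}=2q(q^2-\xi),\qquad 3\hbar\p_\hbar q=q-2\xi q_x .
\ee
Up to rescaling, the first equation is $w_{tt}=2w^3+tw$. So ${\mathcal A}=\Bbbk[\xi,\hbar^{\pm1}][q,q_x]$ is a polynomial ring in $q$ and $q_x$. By \eqref{P2}, this ring and its ideal $(q,q_x)$ are stable under $\p_x$ and $\p_\hbar$.

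After the substitution $(\xi,\hbar)\mapsto(\eps^2\xi,\eps^3\hbar)$, an equation for $u_0$ becomes an identity for $\Phi[U]$ in ${\mathcal A}[\![\eps]\!]$. Here the shifts become $e^{c\eps\hbar\p_x}$, so they act on this ring. Reduce the identity modulo $(q,q_x)$. Since $U=(\xi-q^2)/b$, we get the same identity for $\Phi[\xi/b]$.

Finally, $\eps^{-2}u^X(\eps^2\xi,\eps^3\hbar)$ solves $\xi=bR_1+\sum_{j\geq2}\eps^{2j-2}p_jR_j$. By Lemma \ref{flow} it equals $\Phi[\xi/b]$. Undoing the substitution proves the lemma.
\end{proof}

\section{Instanton action}\label{S2}

With $X$ we associate two series, odd in $z$ and linear in $X$:
\be
G(v,z)=\sum_{m\geq1}X^{(m)}(v)\frac{z^{2m+1}}{(2m+1)!!},\qquad Y(v,z)=\frac1z\,\p_zG(v,z).
\ee
The derivation $\delta=\p_v-z^{-1}\p_z$ annihilates $\lambda=v+z^2/2$, and
\be\label{dG}
\delta G=-zX'(v),\qquad \delta Y=-X'(v)/z .
\ee
For $X=X_{\bf s}$ we recover the spectral curve:
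\be\label{GS}
G(0,z)=S(z)-(1-\alpha)z,\qquad Y(0,z)=y(z)-(1-\alpha)/z .
\ee

\subsection{Expansion at a critical point}
Let $\Bbbk$ be algebraically closed, and assume that $X'(v_0)=0$ and $X''(v_0)\neq0$. Since $Y/z=X'+X''z^2/3+\dots$, the equation $Y(v,z)=0$ has a root $z_*\in\Bbbk[\![(v-v_0)^{1/2}]\!]$ with $z_*^2=-3(v-v_0)+\dots$.

\begin{proposition}\label{HJ}
Let $u^{\bX}$ satisfy an equation $P$ with coefficients in $\Bbbk[x][\![\hbar]\!]$. Suppose that on $u^{\bX}$ we have $\p P/\p w_{c,j,l}=\hbar^nb_{c,j,l}+O(\hbar^{n+1})$ for all $c,j,l$. Then
\be\label{symb}
\sum_{c,j,l}b_{c,j,l}\;e^{2cz_*}(2z_*)^j\big(2G(v,z_*)\big)^l=0 .
\ee
\end{proposition}

\begin{proof}
{\em Step 1: scaling.} Translating $v$, $u$, and $x$ by constants, we may assume that $v_0=0$ and $X=\beta v^2/2+O(v^3)$. The coefficients of $u^{\bX}$ are then Laurent series in $x^{1/2}$. Put $B=\Bbbk[x^{\pm1/4}]$ and
\[
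\bX_\eps=\eps^{-4}\bX(\eps^2v,\eps^5\hbar)=\beta v^2/2+O(\eps),\qquad
u_\eps=\eps^{-2}u^{\bX}(\eps^4x,\eps^5\hbar).
\]
Since $Q_m$ has weight $2m$, we have $u_\eps=u^{\bX_\eps}\in B[\![\hbar,\eps]\!]$. This series satisfies \eqref{fl}, with coefficients $\gamma_j\in\Bbbk[\hbar][\![\eps]\!]$ that tend to zero $\eps$-adically. Its initial value $U=u_\eps|_{\eps=0}$ satisfies
\be\label{P1}
x=\beta\Big(\frac{U^2}{2}+\frac{\hbar^2}{12}U_{xx}\Big),\qquad (4x\p_x+5\hbar\p_\hbar)U=2U .
\ee
Up to rescaling, the first equation is Painlev\'e I. Hence ${\mathcal A}=\Bbbk[x,\hbar^{\pm1}][U,U_x]$ is a polynomial ring in $U$ and $U_x$. It is stable under $\p_x$ and $\p_\hbar$, and $u_\eps\in{\mathcal A}[\![\eps]\!]$ by \eqref{fl}.

{\em Step 2: a derivation.} In Steps 2 and 3 we write $v$, $z_*$, and $G$ for the objects attached to $\bX_\eps|_{\hbar=0}$, and we regard $v$ and $z_*$ as elements of $B[\![\eps]\!]$. Put
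\[
A=-2G(v,z_*)\in B[\![\eps]\!],\qquad A_0=A|_{\eps=0}.
\]
At $z=z_*$ we have $\p_zG=0$, so \eqref{dG} gives $\p_vG=-z_*X'$ and $A_x=2z_*$. In particular, $A_0$ is a multiple of $x^{5/4}$ with $(\p_xA_0)^2=-12U|_{\hbar=0}$.

The linearization $\hbar^2\phi_{xx}+12U\phi=0$ of \eqref{P1} therefore has the formal WKB solution
\[
\phi=\hbar^{1/2}x^{-1/8}e^{A_0/\hbar}\Big(1+\sum_{m\geq1}\phi_m\hbar^mx^{-5m/4}\Big),\qquad \phi_m\in\Bbbk .
\]
It also satisfies $(4x\p_x+5\hbar\p_\hbar)\phi=2\phi$. Since ${\mathcal A}$ is a polynomial ring, there is a $\Bbbk[x,\hbar^{\pm1}]$-linear derivation
\[
\Delta:{\mathcal A}\to\phi\,B(\!(\hbar)\!),\qquad \Delta U=\phi,\quad \Delta U_x=\phi_x .
\]
It commutes with $\p_x$ and $\p_\hbar$, because $\phi$ solves the linearizations of both equations \eqref{P1}. We extend $\Delta$ coefficientwise to series in $\eps$ and write
\[
\Delta u_\eps=\phi\, e^{\rho/\hbar},\qquad \rho\in\eps B(\!(\hbar)\!)[\![\eps]\!].
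\]

{\em Step 3: the exponent.} We claim that $\rho\in B[\![\hbar,\eps]\!]$ and $A_0+\rho|_{\hbar=0}=A$. Applying $\Delta$ to \eqref{fl} we get
\be\label{lin}
\p_\eps\rho=\frac{1}{\Delta u_\eps}\sum_j\gamma_j\,H_j\,\Delta u_\eps ,
\ee
where $H_j$ is the linearization of $\hbar\p_xR_{j+1}$ at $u_\eps$. The operator $H_j$ is a polynomial in $\hbar\p_x$ with coefficients in $B[\![\hbar,\eps]\!]$. So each term of \eqref{lin} is a polynomial over $B[\![\hbar,\eps]\!]$ in the series $(\hbar\p_x)^i(\hbar\phi_x/\phi+\rho_x)$. Induction on the order in $\eps$ shows that $\rho$ contains no negative powers of $\hbar$.

Let $2h_j(v,z)$ be obtained from $H_j$ by replacing $\hbar\p_x$ with $2z$ and putting $\hbar=0$. Linearizing \eqref{Len} we find $h_0=z$ and $(2j+1)h_j=(2v+z^2)h_{j-1}+zv^j/j!$. Thus
\[
h_j=\sum_{m=0}^j\frac{v^{j-m}}{(j-m)!}\,\frac{z^{2m+1}}{(2m+1)!!}.
\]
By \eqref{lin}, the series $\tilde A=A_0+\rho|_{\hbar=0}$ solves the Hamilton--Jacobi equation
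\be\label{HJe}
\p_\eps\tilde A=2\sum_j\bar\gamma_j\,h_j(v,\tilde A_x/2),\qquad \bar\gamma_j=\gamma_j|_{\hbar=0}.
\ee
Let us check that $A$ solves it too. At fixed $v$ and $z$ we have $\p_\eps G=-\sum_j\bar\gamma_j(h_j-zv^j/j!)$. At fixed $x$ we have $X'\p_\eps v=\sum_j\bar\gamma_jv^j/j!$. Together with $\p_zG=0$ and $\p_vG=-z_*X'$, this gives $\p_\eps A=2\sum_j\bar\gamma_jh_j(v,z_*)$. A solution of \eqref{HJe} in $B[\![\eps]\!]$ is determined by its initial value, so $\tilde A=A$.

{\em Step 4: linearization of $P$.} The substitution $(x,\hbar)\mapsto(\eps^4x,\eps^5\hbar)$ turns the equation $P$ into an identity in ${\mathcal A}[\![\eps]\!]$ between the series
\[
\eps^2e^{c\eps\hbar\p_x}(\eps\hbar\p_x)^j(\eps^5\hbar^2\p_\hbar)^l\,u_\eps .
\]
Apply $\Delta$ to this identity and divide by $\eps^2\Delta u_\eps$. By Step 3, the factor that multiplies $\p P/\p w_{c,j,l}$ lies in $B[\![\hbar,\eps]\!]$ and equals
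\[
e^{c\eps A_x}(\eps A_x)^j(-\eps^5A)^l+O(\hbar).
\]
The series $\eps A_x$ and $-\eps^5A$ are the images of the unscaled $2z_*$ and $2G(v,z_*)$ under the injective substitution $x\mapsto\eps^4x$. So the coefficient of $\hbar^n$ gives \eqref{symb}.
\end{proof}

\subsection{Pencils of spectral curves}
Relation \eqref{symb} holds only at $z=z_*$. If $X$ contains a free parameter, then $z_*$ becomes an independent variable.

Let $v_0\in\CC$, and let $K\subset\CC(\!(v-v_0)\!)$ be a differential subfield containing $\CC(v)$. Put ${\mathcal O}=K\cap\CC[\![v-v_0]\!]$ and
\[
E=K\big(z,\ e^{cz}:c\in\CC\big)\subset\CC(\!(v-v_0)\!)(\!(z)\!).
\]
For $X_1,X_2\in{\mathcal O}$ we denote the associated series by $G_i$ and $Y_i$.

\begin{proposition}\label{pencil}
Assume that $X_2'\neq0$ and that $X_1'/X_2'$ is not constant. Let $a$ be an indeterminate, and let $\bX\in X_1+aX_2+\hbar{\mathcal O}[\![\hbar]\!]$. If $u^{\bX}$ satisfies an equation with coefficients in $\CC[x,a][\![\hbar]\!]$, then
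\[
Y_1/Y_2\qquad\text{and}\qquad G_1-G_2Y_1/Y_2
\]
are algebraically dependent over $E$. If the equation is ordinary, then $Y_1/Y_2$ is algebraic over $E$.
\end{proposition}

\begin{proof}
Choose an equation $P$ of minimal degree, among the ordinary ones in the second case. The degree is positive, since $x$ and $a$ are algebraically independent. By minimality, some $\p P/\p w_{c,j,l}$ is nonzero on $u^{\bX}$. Let $\hbar^n$ be the lowest power of $\hbar$ occurring in these derivatives. Its coefficients $b_{c,j,l}$ belong to ${\mathcal O}[a,1/X']$. Multiplying all of them by a power of $X'$ does not affect \eqref{symb}, so we may take $b_{c,j,l}(v,a)\in{\mathcal O}[a]$.

Let $\Bbbk$ be the algebraic closure of $\CC(\!(\sigma-v_0)\!)$. Substitute
\[
v=\sigma+\eta,\qquad a=a(\sigma):=-X_1'(\sigma)/X_2'(\sigma).
\]
Then $X\in\Bbbk[\![\eta]\!]$ has a critical point at $\eta=0$. Its second derivative there is the value of $X_2'\cdot(X_1'/X_2')'$ at $\sigma$, which is nonzero. Thus Proposition \ref{HJ} applies.

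Consider the homomorphism $\CC[\![v-v_0,z]\!]\to\Bbbk[\![\eta^{1/2}]\!]$ given by $v\mapsto\sigma+\eta$, $z\mapsto z_*$. It is injective, because a series with lowest term $f(v)z^m$ goes to a series with lowest term $\pm f(\sigma)(-3\eta)^{m/2}$. Its extension to the fraction fields sends $-Y_1/Y_2$ to $a(\sigma)$, by the definition of $z_*$. Hence \eqref{symb} lifts to the identity
\[
\sum_{c,j,l}b_{c,j,l}\Big(v,-\frac{Y_1}{Y_2}\Big)\,e^{2cz}(2z)^j\Big(2G_1-2G_2\frac{Y_1}{Y_2}\Big)^l=0 .
\]
The functions $z^je^{2cz}$ are linearly independent over $K$, so this is a nontrivial polynomial relation over $E$. If $P$ is ordinary, only $l=0$ occurs.
\end{proof}

By \eqref{dG}, the series $G_i$ and $Y_i$ are $\delta$-primitives of elements of $K(z)$. The argument of Ostrowski and Kolchin \cite{Kol} turns an algebraic relation between primitives into a linear one.

\begin{lemma}\label{Ost}
Let $g_1,\dots,g_r\in\CC[\![v-v_0,z]\!]$ be odd in $z$, with $\delta g_i\in K(z)$.
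\begin{itemize}
\item[(i)] If the $g_i$ are algebraically dependent over $E$, then there are $a_i\in\CC[\lambda]$, not all zero, with
\be\label{exact}
\sum_ia_i\,\delta g_i\in\delta K(z).
\ee
\item[(ii)] If \eqref{exact} holds, then $\sum_ia_ig_i$ is the unique odd element $e\in K(z)$ with $\delta e=\sum_i a_i\delta g_i$. Its restriction to $v=v_0$ is a rational function of $z$.
\end{itemize}
\end{lemma}

\begin{proof}
We first describe the constants of $\delta$. If a nonzero constant has lowest term $f(v)z^m$, then $m=0$. Since $\delta$ preserves parity in $z$, every constant is even.

Any element of $E$ is a rational function over $K(z)$ of finitely many $\theta_i=e^{c_iz}$, with $c_i$ linearly independent over ${\mathbb Q}$. These $\theta_i$ are algebraically independent over $K(z)$. Expand the element as an iterated Laurent series in the $\theta_i$. The derivation $\delta$ acts on this expansion termwise. So every term $f\,e^{cz}$ of a constant is itself a constant, hence is even, which forces $c=0$. Thus the constants of $E$ lie in $K(z^2)=K(\lambda)$. There $\delta$ acts as $\p_v$ on the coefficients, so the field of constants is $\CC(\lambda)$.

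(i) Choose a monic relation $Q\in E[t_1,\dots,t_r]$ whose leading monomial is minimal for a degree-lexicographic order. Let $d\geq1$ be its degree, and let $Q^\delta$ be obtained by applying $\delta$ to its coefficients. The polynomial $Q^\delta+\sum_i\delta g_i\,\p Q/\p t_i$ is a relation containing only smaller monomials, so it is zero. Its component of degree $d$ shows that the top component $Q_d$ has constant coefficients. Its component of degree $d-1$ gives
\[
\sum_i\delta g_i\,\frac{\p Q_d}{\p t_i}=-Q_{d-1}^\delta .
\]
Take the coefficient of a monomial occurring in some $\p Q_d/\p t_i$. We get $\sum_ia_i\delta g_i=\delta e$, where $a_i\in\CC(\lambda)$ are not all zero and $e\in E$. Replace $e$ by the term of its expansion free of the $\theta_i$, and clear denominators.

(ii) Let $\sum a_i\delta g_i=\delta e$ with $e\in K(z)$. Then $\sum a_ig_i-e$ is a constant, hence even. So $\sum a_ig_i$ is the odd part of $e$, which proves the first claim. This element of $K(z)$ has a denominator in $\CC[\![v-v_0]\!][z]$ that is not divisible by $v-v_0$. Multiplying by it and putting $v=v_0$ proves the second claim.
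\end{proof}

\begin{corollary}\label{nec}
Let $\bX_1\in\CC[\![v-v_0,\hbar]\!]$ and $X_1=\bX_1|_{\hbar=0}$. If $u^{\bX_1-T_1v}$ satisfies an equation, then $1$, $G_1(v_0,z)$, and $Y_1(v_0,z)$ are linearly dependent over $\CC(z)$. If the equation is ordinary, then $Y_1(v_0,z)$ is rational.
\end{corollary}

\begin{proof}
The claim is trivial if $X_1'$ is constant. Otherwise apply Proposition \ref{pencil} with $K=\CC(\!(v-v_0)\!)$, $X_2=-v$, and $a=T_1$. Here $Y_2=-z$ and $G_2=-z^3/3$ belong to $E$. So $Y_1$ and $G_1$ are algebraically dependent over $E$, and in the ordinary case $Y_1$ is algebraic over $E$. It remains to apply Lemma \ref{Ost}.
\end{proof}

\section{Differential equations}\label{S3}

\subsection{Proof of Theorem \ref{MT}}
{\em Necessity.} For dimension reasons, the coefficient of each monomial in $x,T_1,\hbar$ in $u$ is a polynomial in $T_2,\dots,T_N$. Give these times complex values for which the equation remains nonzero. By Theorem \ref{TK} this amounts to changing finitely many $p_k$ with $k\geq1$. The series $S$ then changes by a polynomial, which does not affect the conditions in (a) and (b). So we may assume that $N=1$.

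The equation holds for $u^{X_{\bf s}-T_1v}$. For $\alpha=1$ this series is $u$ itself, and for $\alpha=0$ we use Lemma \ref{hard}. Now Corollary \ref{nec} and \eqref{GS} give the conditions in (a) and (b).

{\em Sufficiency.} For $f=\sum_{k\geq0}f_kz^{2k-1}$ put
\[
{\mathcal R}(f)=\sum_{k\geq0}(2k-1)!!\,f_k\,R_k[u].
\]
The sum converges formally, since $u$ has no constant term. By \eqref{Len}, $\p_x{\mathcal R}(z^2f)={\mathcal L}{\mathcal R}(f)$. Hence both sequences
\[
\varphi_m={\mathcal R}(z^{2m+2}y),\qquad \chi_m={\mathcal R}(z^{2m}S)
\]
satisfy the recursion $\p_x\omega_{m+1}={\mathcal L}\omega_m$. Equations \eqref{Vir} give
\be\label{init}
\p_x\varphi_0=2u+\sum_{k=0}^N(2k+1)T_k\p_xR_{k+1},\qquad
\p_x\chi_0=\hbar u_\hbar+\sum_{k=0}^NT_k\p_xR_{k+1}.
\ee
Suppose that $1,S,S'$ are linearly dependent over $\CC(z)$. Separating parities, we find polynomials $a=\sum a_mz^{2m}$ and $b=\sum b_mz^{2m}$, not both zero, such that $z^2ay+bS$ is a polynomial. If $y$ is rational, we can take $b=0$. Applying ${\mathcal R}$ we obtain
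\be\label{rel}
\sum_ma_m\varphi_m+\sum_mb_m\chi_m\in\operatorname{span}_\CC(R_0,R_1,\dots).
\ee

Assume that there is no equation of the required form. We define a $\p_x$-differential field ${\mathcal F}$ over $\CC(x,T_1,\dots,T_N,\hbar)$ and an automorphism $\iota$ of ${\mathcal F}$ that commutes with $\p_x$.
\begin{itemize}
\item If $b=0$, let ${\mathcal F}$ be generated by $u$, which by assumption is differentially transcendental. Let $\iota$ send $x$ to $x+1$ and fix $u$ and the other variables.
\item If $b\neq0$, let ${\mathcal F}$ be generated by $u$ and $u_\hbar$, which by assumption are differentially independent. Fix $M>\max(0,\deg a)$. Let $\iota$ send $\hbar u_\hbar$ to $\hbar u_\hbar+\p_xR_M$ and fix $u$ and all the variables.
\end{itemize}
Extend $\iota$ to an embedding of the differential field generated by ${\mathcal F}$ and all $\varphi_m,\chi_m$ into a differential extension of this field. Since $\iota$ fixes ${\mathcal L}$, the differences $\iota\varphi_m-\varphi_m$ and $\iota\chi_m-\chi_m$ satisfy the same recursion. By \eqref{init}, in the first case $\p_x(\iota\varphi_0-\varphi_0)=\p_xR_1$. In the second case $\p_x(\iota\varphi_0-\varphi_0)=0$ and $\p_x(\iota\chi_0-\chi_0)=\p_xR_M$.

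If a solution of the recursion has $\p_x\omega_0=\p_xR_n$ with $n\geq1$, then $\omega_m$ is a nonzero multiple of $R_{n+m}$ plus a combination of lower $R_k$ with constant coefficients. If $\p_x\omega_0=0$, then $\omega_m$ is such a combination of $R_0,\dots,R_m$. So subtracting \eqref{rel} from its image under $\iota$ gives a relation
\[
R_n[u]=\sum_{k<n}C_kR_k[u],\qquad n\geq1,\quad \p_xC_k=0 .
\]
This relation expresses $\p_x^{2n-2}u$ through lower derivatives and finitely many constants. The $x$-derivatives of $u$ then generate a field of finite transcendence degree, contrary to our assumption. \qed

\subsection{Proof of Theorem \ref{TKdV}}
Substitute $u|_{T_1=0}$ into \eqref{str} and regard it as an equation for $\bX$. At order $\hbar^n$ it determines the $n$th coefficient of $\bX$. So $u|_{T_1=0}=u^{\bX}$ for some $\bX\in\CC[\![v-v_0,\hbar]\!]$ with $\bX|_{\hbar=0}=X$. By Lemma \ref{flow} and uniqueness for the formal Cauchy problem, $u=u^{\bX-T_1v}$. Since $G(v_0,z)=S$, Corollary \ref{nec} gives the first claim. In the ordinary case it shows that $S'$ is rational.

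The series $S'$ is rational if and only if, for large $m$, the number $X^{(m)}(v_0)/(2m-1)!!$ is a fixed linear combination of terms $m^jc^m$ with $c\neq0$. For $X=(v-r)^{-j-1/2}$ this number is $(2r-2v_0)^{-m}$ times a polynomial in $m$ of degree $j$. Hence rationality of $S'$ is equivalent to \eqref{prof}.

For the last claim, a Galilean transformation and a common rescaling of $x,T_1,\hbar$ reduce any profile to one with $v_0=0$ and $X'(0)=1$. Such a profile is $X_{\bf s}$ for $\alpha=1$ and some ${\bf s}$, and Theorem \ref{MT} applies. \qed

\subsection{Weil--Petersson volumes}
Let $s_j=2\pi^2\delta_{j,1}$. Then
\be\label{trig}
\begin{aligned}
y&=\frac{\sin2\pi z}{2\pi},& S&=\frac{\sin2\pi z-2\pi z\cos2\pi z}{(2\pi)^3}&&\text{for }\alpha=1,\\
y&=\frac{\cos2\pi z}{z},& S&=\frac{\sin2\pi z}{2\pi}&&\text{for }\alpha=0 .
\end{aligned}
\ee
In both cases $1$, $y$, and $S$ are linearly independent over $\CC(z)$. The entire function $X=X_{\bf s}=\sum_k(-2\pi^2)^kv^{k+\alpha}/(k!\,(k+\alpha)!)$ satisfies
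\be\label{Bes}
vX''+(1-\alpha)X'+2\pi^2X=0 .
\ee
Over $\CC(\sqrt v)$ this equation is equivalent to the Bessel equation of order $\alpha$, whose differential Galois group is $SL_2(\CC)$ \cite{Kol}. The Wronskian of \eqref{Bes} is rational, so its Galois group over $\CC(v)$ is also $SL_2(\CC)$. The time $T_1$ is no longer available as a free parameter, and a second solution of \eqref{Bes} takes its place.

\begin{proof}[Proof of Theorem \ref{TWP}]
Put $u=\p_x^2{\mathcal V}_\alpha$. Fix a finite set of shifts $c$ and a bound on $l$. For each of $f=u$, ${\mathcal V}_\alpha$, and $\exp(\hbar^{-2}{\mathcal V}_\alpha)$ consider the finite family of series $(\p_\hbar^lf)(x+c\hbar)\in\CC(\!(\hbar)\!)[\![x]\!]$. The three families have the same size, and each is $\p_x$-differentially algebraic over each of the others. So they are differentially dependent or independent simultaneously, and it is enough to treat $u$.

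Suppose that $u$ satisfies an equation $P$. Then so does $u^X$, by Lemma \ref{hard} if $\alpha=0$. Using \eqref{Bes}, we write each $\hbar$-coefficient of $P$, evaluated on $u^X$, as a Laurent polynomial in $v,X,X'$. These three functions are algebraically independent, because the Galois group is transitive on nonzero solutions. So the Laurent polynomials are zero, and $P$ holds for every nonzero solution of \eqref{Bes} in place of $X$.

Take $v_0=1$. Let $X_1=X$ and $X_2$ be a basis of the space ${\rm Sol}$ of solutions of \eqref{Bes} at $v_0$, and let $K\subset\CC(\!(v-1)\!)$ be their Picard--Vessiot field. The ratio $X_1'/X_2'$ is not constant, since \eqref{Bes} has no nonzero constant solutions. The equation $P$ holds for $u^{X_1+aX_2}$. By Proposition \ref{pencil}, the series $Y_1,Y_2,G_1,G_2$ are algebraically dependent over $E$. By Lemma \ref{Ost}(i) and \eqref{dG}, the space
\[
W=\Big\{\sum_i(a_i,b_i)\otimes X_i\in\CC[\lambda]^2\otimes{\rm Sol}\ :\ \sum_i\Big(\frac{a_i}{z}+b_iz\Big)X_i'\in\delta K(z)\Big\}
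\]
is nonzero.

The Galois group acts on $K(z)$, fixing $z$ and commuting with $\delta$. So $W$ is stable under $SL_2(\CC)$, and hence under its linear span ${\rm End}({\rm Sol})$. Thus $W$ contains a nonzero element $(a,b)\otimes X$. By Lemma \ref{Ost}(ii) there is a unique odd $e\in K(z)$ with $\delta e=(a/z+bz)X'$. By uniqueness, $e$ is fixed by the stabilizer of $X$. The Galois correspondence gives $e\in K_0(z)$, where $K_0=\CC(v,X,X')$.

Since $X$ is entire, $K_0$ is also a differential subfield of $\CC(\!(v)\!)$. Apply Lemma \ref{Ost}(ii) to $K_0$ with $v_0=0$. In view of \eqref{GS}, it shows that $a(z^2/2)\,y+b(z^2/2)\,S$ is rational. This contradicts \eqref{trig}.
\end{proof}

\begin{thebibliography}{EGGLS}

\bibitem[Ad]{Ad} V.~E. Adler, {\em Nonautonomous symmetries of the KdV equation and step-like solutions}, arXiv:1911.04770.

\bibitem[AK]{AK} V.~E. Adler and M.~P. Kolesnikov, {\em Non-autonomous reductions of the KdV equation and multi-component analogs of the Painlev\'e equations $P_{34}$ and $P_3$}, arXiv:2304.11590.

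\bibitem[Al]{A} A.~Alexandrov, {\em Cut-and-join operators for higher Weil--Petersson volumes}, arXiv preprint, September 2021.

\bibitem[CGG]{CGG} N.~K. Chidambaram, E.~Garcia-Failde, and A.~Giacchetto, {\em Relations on $\Mgn$ and the negative $r$-spin Witten conjecture}, arXiv:2205.15621.

\bibitem[DJM]{DJM} S.~Dalley, C.~V. Johnson, and T.~R. Morris, {\em Multicritical complex matrix models and nonperturbative two-dimensional quantum gravity}, Nuclear Phys. B 368 (1992).

\bibitem[EGGLS]{EGGLS} B.~Eynard, E.~Garcia-Failde, P.~Gregori, D.~Lewa\'nski, and R.~Schiappa, {\em Resurgent asymptotics of Jackiw--Teitelboim gravity and the nonperturbative topological recursion}, arXiv:2305.16940.

\bibitem[GJ]{GJ} I.~P. Goulden and D.~M. Jackson, {\em The KP hierarchy, branched covers, and triangulations}, Adv. Math. 219 (2008).

\bibitem[HMO]{HMO} Y.~Hatsuda, T.~Matsumoto, and K.~Okuyama, {\em Non-perturbative effects in JT gravity from KdV equations}, arXiv:2505.16433.

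\bibitem[JR]{JR} C.~V. Johnson and J.~Rodrigues, {\em Non-perturbative data for Weil--Petersson volumes and intersection numbers using ordinary differential equations}, arXiv:2601.03351.

\bibitem[KMZ]{KMZ} R.~Kaufmann, Yu.~Manin, and D.~Zagier, {\em Higher Weil--Petersson volumes of moduli spaces of stable $n$-pointed curves}, Comm. Math. Phys. 181 (1996).

\bibitem[KN]{KN} M.~Kazarian and P.~Norbury, {\em Polynomial relations among kappa classes on the moduli space of curves}, Int. Math. Res. Not. (2024).

\bibitem[Kol]{Kol} E.~R. Kolchin, {\em Algebraic groups and algebraic dependence}, Amer. J. Math. 90 (1968).

\bibitem[Kon]{Kon} M.~Kontsevich, {\em Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992).

\bibitem[MZ]{MZ} Yu.~I. Manin and P.~Zograf, {\em Invertible cohomological field theories and Weil--Petersson volumes}, Ann. Inst. Fourier 50 (2000).

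\bibitem[MO]{MO} O.~Marchal and N.~Orantin, {\em Isomonodromic deformations of a rational differential system and reconstruction with the topological recursion: the $\mathfrak{sl}_2$ case}, J. Math. Phys. 61 (2020).

\bibitem[Mu]{Mur} Y.~Murata, {\em Rational solutions of the second and the fourth Painlev\'e equations}, Funkcial. Ekvac. 28 (1985).

\bibitem[NP]{NP} J.~Nagloo and A.~Pillay, {\em On algebraic relations between solutions of a generic Painlev\'e equation}, arXiv:1112.2916.

\bibitem[Ni]{Nish} K.~Nishioka, {\em A note on the transcendency of Painlev\'e's first transcendent}, Nagoya Math. J. 109 (1988).

\bibitem[No1]{Norb} P.~Norbury, {\em A new cohomology class on the moduli space of curves}, Geom. Topol. 27 (2023).

\bibitem[No2]{NorbS} P.~Norbury, {\em Enumerative geometry via the moduli space of super Riemann surfaces}, arXiv:2005.04378.

\bibitem[OS]{OS} K.~Okuyama and K.~Sakai, {\em JT gravity, KdV equations and macroscopic loop operators}, J. High Energy Phys. 01 (2020) 156.

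\bibitem[Pa]{Pan} R.~Pandharipande, {\em The Toda equations and the Gromov--Witten theory of the Riemann sphere}, Lett. Math. Phys. 53 (2000).

\bibitem[UW]{UW} H.~Umemura and H.~Watanabe, {\em Solutions of the second and fourth Painlev\'e equations, I}, Nagoya Math. J. 148 (1997).

\bibitem[Wi]{Wit} E.~Witten, {\em Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry 1 (1991).

\end{thebibliography}

\end{document}
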